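\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\ce}{\mathcal E^\alpha}
\newcommand{\cl}{\mathcal L^\alpha}
\newcommand{\cb}{\mathcal B}

\title{Martingale Hardy spaces $H^p$, $0<p<1$, over arbitrary filtrations and their dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\Omega,\F,\PP)$ be a probability space with an arbitrary discrete-time filtration, and let $p\in(0,1)$. In this article, we determine the duals of the martingale Hardy spaces $H^p_S$ and $H^p_M$, defined respectively by the square function and the maximal function. Both duals are Campanato spaces built on a discrete coefficient of chains of atoms. The coefficient has exponent $2(1-p)/(2-p)$ for $H^p_S$ and exponent $1-p$ for $H^p_M$. We also compute the two Banach envelopes. We then show that the two duals coincide if the chains have bounded length, and that otherwise neither contains the other. Finally, we characterize the filtrations on which the Burkholder--Davis--Gundy inequalities hold for $p\in(0,1)$: each of the two inequalities is equivalent to a Carleson packing condition on the irregular steps of the filtration.
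\end{abstract}

\noindent\textbf{Keywords}\quad martingale Hardy space, non-regular filtration, Campanato space, discrete coefficient, atomic block, Banach envelope, Burkholder--Davis--Gundy inequality

\smallskip
\noindent\textbf{MSC(2020)}\quad 60G42, 60G46, 42B30, 46A16

\section{Introduction}\label{s1}

The Hardy spaces of martingales are measured either by the square function $Sf$ or by the maximal function $Mf$. For $p\in[1,\infty)$, their theory requires nothing of the filtration. Burkholder \cite{b66} and Davis \cite{d70} proved that $\|Sf\|_p\sim\|Mf\|_p$ in this range, and the dual of $H^1$ is the martingale space BMO; see \cite{g73,w94}. For $p\in(0,1)$, Duren, Romberg and Shields \cite{drs} had identified the dual of the analytic Hardy space with a Lipschitz space. In 1974, Herz \cite{h74} obtained the martingale counterpart of this theorem for the space $h^p$, which is defined by the \emph{conditional} square function. His theorem has since been extended to noncommutative martingales \cite{crx}.

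Recall that a filtration $\{\F_n\}_{n\ge0}$ is \emph{regular} if there exists $\epsilon\in(0,1)$ such that, for all $n\ge1$ and all non-negative $\F_n$-measurable functions $h$,
\begin{equation}\label{1.1}
\epsilon h\le\E(h\,|\,\F_{n-1}).
\end{equation}
This is the probabilistic form of the doubling condition. Under \eqref{1.1}, the spaces $H^p_S$, $H^p_M$ and $h^p$ agree for every $p$ (see \cite{bg,w94}), so Herz's theorem gives all three duals. Without \eqref{1.1}, the three spaces may differ when $p<1$; the examples go back to Marcinkiewicz and Zygmund \cite{mz}, see also \cite{bg}. Work in this range has therefore concentrated on regular filtrations or on $h^p$; see, for example, \cite{bxzz,clr}.

In harmonic analysis, doubling has been removed by other means. Tolsa \cite{t01} replaced atoms by atomic blocks, whose pieces need not have mean zero, and controlled the dual space by a coefficient which adds up densities between two scales. Hyt\"onen \cite{h10} carried the BMO theory over to metric spaces, and Conde-Alonso and Parcet \cite{cp} adapted atomic blocks to martingale $H^1$. Fu, Lin, Yang and Yang \cite{flyy} reached $p<1$ on non-homogeneous metric measure spaces. Their main device is a discrete coefficient in which the densities along a chain of balls are raised to a power depending on $p$. Under a weak doubling assumption, they showed that the dual of an atomic block space is a Campanato space governed by this coefficient.

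As far as we know, the duals of $H^p_S$ and $H^p_M$ for a general filtration and $p<1$, which Herz's theorem leaves open, have not been described. This article has two aims. The first is to solve this problem by using the device of \cite{flyy}. If an atom $Q$ splits at some step, let $t_Q$ be the relative mass of its lightest part. To a chain $\Gamma$ of atoms $Q_1\supsetneq\cdots\supsetneq Q_N$ with $\PP(Q_N)>\PP(Q_1)/2$, we attach the coefficient
$$K^{(s)}_\Gamma:=1+\sum_{k=1}^Nt_{Q_k}^s.$$
Let $J_Q$ be the jump of a martingale $g$ on the lightest part of $Q$. We prove that $g$ acts boundedly on $H^p_S$, respectively on $H^p_M$, if and only if it satisfies a one-step Lipschitz condition and, for every chain $\Gamma$,
$$
\sum_{k=1}^NJ_{Q_k}^2\lesssim\PP(Q_1)^{\frac2p-2}K_\Gamma^{\left(\frac{2-2p}{2-p}\right)},
\qquad\text{respectively}\qquad
\Big|\sum_{k=1}^N(-1)^kJ_{Q_k}\Big|\lesssim\PP(Q_1)^{\frac1p-1}K_\Gamma^{(1-p)}.
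$$
No assumption is made on the filtration, and the $\sigma$-algebras need not be atomic. The second aim is to find all filtrations for which $H^p_S$ and $H^p_M$, or their duals, coincide. Regularity turns out not to be necessary for either.

From \cite{flyy} we borrow the form of the coefficient, the definition of the Hardy space as the completion of a subspace of $L^2$, and the description of a Campanato space through a family of numbers. No theorem of \cite{flyy} is needed, and the proofs use only standard facts such as Doob's inequalities.

The article is arranged in the following way.

In Section \ref{s2}, we introduce chains and their coefficients, and we prove the lemma on finite sequences from which the two exponents come.

In Section \ref{s3}, we define the Campanato spaces $\ce_S$ and $\ce_M$. Testing on atomic blocks shows that every continuous functional belongs to them.

Section \ref{s4} contains the estimate needed for the converse. It is a Hardy--Littlewood inequality, in which a martingale is cut into pieces living on chains and the sizes of the pieces are summed in $\ell^1$.

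In Section \ref{s5}, we prove the duality theorem (Theorem \ref{t5.2}) and identify the Banach envelopes. We also treat the space of all martingales with $Mf\in L^p$, in which $L^2$ need not be dense.

In Section \ref{s6}, we compare $\ce_S$ with $\ce_M$ (Theorem \ref{t6.1}). In Section \ref{s7}, we compare $H^p_S$ with $H^p_M$ (Theorem \ref{t7.2}).

We close with some notation. We fix $p\in(0,1)$ and put
$$\alpha:=\frac1p-1,\qquad\beta:=\frac{1-p}{2-p},$$
so that $0<\beta<\min\{1/2,1-p\}$. Scalars are real, and sets are identified modulo null sets. Before Section \ref{s7}, the constants implicit in $\lesssim$ and $\sim$ depend on $p$ alone, unless stated otherwise. We write $\chi_R$ for the indicator of $R$ and $\langle h\rangle_R$ for the mean of $h$ over $R$. The letter $X$ stands for either $S$ or $M$.

\section{Preliminaries}\label{s2}

In this section, we define the Hardy spaces and the discrete coefficient, and we prove their basic properties.

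Let $\{\F_n\}_{n\ge0}$ be a filtration generating $\F$, and let $\E_n:=\E(\cdot\,|\,\F_n)$. All martingales $f=\{f_n\}_{n\ge0}$ satisfy $f_0=0$. We put $d_nf:=f_n-f_{n-1}$,
$$S_nf:=\Big(\sum_{k=1}^n|d_kf|^2\Big)^{1/2},\qquad M_nf:=\max_{k\le n}|f_k|,\qquad Xf:=\sup_nX_nf.$$
We call $f$ \emph{finite} if $d_nf=0$ for all large $n$, and we write $f^{(N)}:=\{f_{\min\{n,N\}}\}_n$. An element $g$ of $L^2_0:=\{g\in L^2:\ \E_0g=0\}$ is identified with the martingale $\{\E_ng\}_n$.

\begin{definition}\label{d2.1}
The space $\HH^p_X$ consists of all martingales $f$ with $\|f\|_{H^p_X}:=\|Xf\|_p<\infty$. The \emph{Hardy space} $H^p_X$ is the completion of $L^2_0$ in this quasi-norm.
\end{definition}

\begin{remark}\label{r2.2}
We have $\|f\|_{H^p_X}\le2\|f\|_2$ on $L^2_0$, and $\|f^{(N)}\|_{H^p_X}\le2N\|f_N\|_1$ for every martingale. Hence $L^2_0$ and the finite martingales have the same closure in $\HH^p_X$. If $X=S$, this closure is all of $\HH^p_S$ by dominated convergence, so $\HH^p_S$ and $H^p_S$ have the same dual. The space $\HH^p_M$ is treated in Theorem \ref{t5.4}.
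\end{remark}

Let $m_n$ be the function which equals $\PP(Q)$ on each atom $Q$ of $\F_n$ and vanishes outside these atoms. Every $\F_n$-measurable subset of $\{m_n=0\}$ can be partitioned into finitely many $\F_n$-measurable sets of arbitrarily small measure. In particular, each atom of $\F_{n+1}$ lies in an atom of $\F_n$.

\begin{definition}\label{d2.3}
(i) A set $Q$ is a \emph{node} if, for some $n=:n(Q)\ge1$, it is an atom of $\F_{n-1}$ but not of $\F_n$. The atoms of $\F_{n(Q)}$ contained in $Q$ are its \emph{children}. We put
$$t_Q:=\inf\left\{\frac{\PP(R)}{\PP(Q)}:\ R\in\F_{n(Q)},\ R\subset Q,\ \PP(R)>0\right\}\in\Big[0,\frac12\Big].$$

(ii) A \emph{chain} is a finite sequence $\Gamma=(Q_1,\ldots,Q_N)$ of nodes with $Q_1\supsetneq\cdots\supsetneq Q_N$ and $\PP(Q_N)>\PP(Q_1)/2$. For $s\in(0,1]$, its \emph{discrete coefficient} is $K^{(s)}_\Gamma:=1+\sum_{k=1}^Nt_{Q_k}^s$.
\end{definition}

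The following facts are immediate. There are at most countably many nodes, and any two are nested or disjoint. If $Q'\subsetneq Q$ are nodes, then $n(Q')>n(Q)$ and $Q'$ lies in a child of $Q$, which is itself a node. If $t_Q>0$, then $Q$ is a finite union of children and the infimum is attained. A difference $d_nf$ is supported in the union of $\{m_{n-1}=0\}$ and the nodes with $n(Q)=n$. Finally, a subsequence of a chain is a chain.

\begin{lemma}\label{l2.4}
If $\Gamma=(Q_1,\ldots,Q_N)$ is a chain, then $\sum_kt_{Q_k}\le2$ and $K^{(s)}_\Gamma\le1+2N^{1-s}$.
\end{lemma}

\begin{proof}
For $k<N$, remove from $Q_k$ the child containing $Q_{k+1}$. What remains has positive measure, so $t_{Q_k}\le2\PP(Q_k\setminus Q_{k+1})/\PP(Q_1)$. These bounds add up to at most $1$, and $t_{Q_N}\le1/2$. The second assertion follows from H\"older's inequality.
\end{proof}

Now fix $t_1,\ldots,t_N\in[0,1]$. For $x\in\mathbb R^N$, let
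$$|x|_S:=\Big(\sum_kx_k^2\Big)^{1/2},\qquad|x|_M:=\max_l|x_1+\cdots+x_l|,\qquad
\rho_X(x):=\Big(|x|_X^p+\sum_kt_k^{1-p}|x_k|^p\Big)^{1/p},$$
$$\|x\|_S:=|x|_S+\sum_kt_k^\beta|x_k|,\qquad\|x\|_M:=|x|_M+\sum_kt_k^{1-p}|x_k|.$$
For $J\in\mathbb R^N$, let
$$[J]_S:=\max\frac{(\sum_iJ_{k_i}^2)^{1/2}}{(1+\sum_it_{k_i}^{2\beta})^{1/2}},\qquad
[J]_M:=\max\frac{|\sum_i(-1)^iJ_{k_i}|}{1+\sum_it_{k_i}^{1-p}},$$
where the maxima are over all increasing sequences $k_1<\cdots<k_r$. The next lemma shows that $[\cdot]_X$ is equivalent to the norm dual to $\rho_X$. For $X=S$, it follows the known principle that the dual of a non-locally convex Orlicz sequence space is found by convexifying the modular; see \cite{k77}.

\begin{lemma}\label{l2.5}
Let $x,J\in\mathbb R^N$.

{\rm(i)} $\|x\|_X\le3\rho_X(x)$.

{\rm(ii)} $|\sum_kx_kJ_k|\le2[J]_X\|x\|_X$.

{\rm(iii)} If $|\sum_kz_kJ_k|\le B\rho_X(z)$ for all $z\in\mathbb R^N$, then $[J]_X\le3^{1/p}B$.
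\end{lemma}

\begin{proof}
Put $\tau_k:=t_k^\beta$, so that $\tau_k^{2-p}=t_k^{1-p}$.

To prove (i), assume that $\rho_X(x)=1$. Comparing $|x_k|$ with $\tau_k$ gives $\tau_k|x_k|\le x_k^2+\tau_k^{2-p}|x_k|^p$, which settles the case $X=S$. If $X=M$, then $|x_k|\le2$, and hence $|x_k|\le2|x_k|^p$. This proves (i).

For (ii), we consider two cases.

\textbf{Case (I)} $X=S$. Let $A:=\{k:\ |J_k|>2[J]_S\tau_k\}$. Then
$$\sum_{k\in A}J_k^2\le[J]_S^2\Big(1+\sum_{k\in A}\tau_k^2\Big)\le[J]_S^2+\frac14\sum_{k\in A}J_k^2,$$
so $(\sum_{k\in A}J_k^2)^{1/2}\le2[J]_S$. We use the Cauchy--Schwarz inequality on $A$ and the bound $|J_k|\le2[J]_S\tau_k$ outside $A$.

\textbf{Case (II)} $X=M$. Let $y_0:=0$ and $y_k:=x_1+\cdots+x_k$. For $s>0$, let $e_k^\pm(s):=\chi_{(s,\infty)}(\pm y_k)-\chi_{(s,\infty)}(\pm y_{k-1})$. Then
$$x_k=\int_0^{|x|_M}\big(e_k^+(s)-e_k^-(s)\big)\,ds,\qquad|x_k|=\int_0^{|x|_M}\big(|e_k^+(s)|+|e_k^-(s)|\big)\,ds.$$
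For a fixed $s$ and a fixed sign, the non-zero terms of $\{e_k^\pm(s)\}_k$ are alternately $1$ and $-1$. Therefore
$$\Big|\sum_ke_k^\pm(s)J_k\Big|\le[J]_M\Big(1+\sum_kt_k^{1-p}|e_k^\pm(s)|\Big),$$
and integration in $s$ proves (ii).

For (iii), give the index $k$ the weight $v_k:=\tau_k^2$ if $X=S$, and $v_k:=t_k^{1-p}$ if $X=M$. Cut $k_1<\cdots<k_r$ into consecutive groups, closing a group as soon as its weight reaches $1$. Each group $G$ has weight at most $2$, and there are at most $1+\sum_iv_{k_i}$ groups.

If $X=S$, take $z:=J\chi_G$. By H\"older's inequality,
$$\sum_{k\in G}\tau_k^{2-p}|z_k|^p\le\Big(\sum_{k\in G}\tau_k^2\Big)^{1-p/2}|z|_S^p\le2|z|_S^p.$$
Thus $|z|_S^2\le3^{1/p}B|z|_S$, that is, $\sum_{k\in G}J_k^2\le3^{2/p}B^2$. If $X=M$, take $z_{k_i}:=(-1)^i$ for $k_i\in G$, and $z_k:=0$ for $k\notin G$. Then $\rho_M(z)\le3^{1/p}$, so $|\sum_{k_i\in G}(-1)^iJ_{k_i}|\le3^{1/p}B$. In both cases, summing over the groups proves (iii).
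\end{proof}

Whenever Lemma \ref{l2.5} is applied to a chain, it is understood that $t_k=t_{Q_k}$.

\section{Campanato Spaces $\ce_S$ and $\ce_M$}\label{s3}

In this section, we introduce the Campanato spaces and show that they contain all continuous functionals on the Hardy spaces.

\begin{definition}\label{d3.1}
A function $g\in L^2_0$ belongs to $\cl$ if there exist a constant $C\ge0$ and numbers $\{J_Q\}_Q$, indexed by the nodes, such that
\begin{equation}\label{3.1}
\begin{gathered}
d_ng=0\ \text{ on }\{m_{n-1}=0\}\ \text{ for every }n\ge1,\\
|d_{n(Q)}g-J_Q|\le Cm_{n(Q)}^\alpha\ \text{ on }Q\ \text{ for every node }Q.
\end{gathered}
\end{equation}
It belongs to the \emph{Campanato space} $\ce_S$ if $C$ and $\{J_Q\}_Q$ can be chosen so that, in addition, every chain $\Gamma=(Q_1,\ldots,Q_N)$ satisfies
\begin{equation}\label{3.2}
\Big(\sum_{k=1}^NJ_{Q_k}^2\Big)^{1/2}\le C\,\PP(Q_1)^\alpha\big[K_\Gamma^{(2\beta)}\big]^{1/2}.
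\end{equation}
It belongs to the \emph{Campanato space} $\ce_M$ if the same is true with \eqref{3.2} replaced by
\begin{equation}\label{3.3}
\Big|\sum_{k=1}^N(-1)^kJ_{Q_k}\Big|\le C\,\PP(Q_1)^\alpha K_\Gamma^{(1-p)}.
\end{equation}
In each case, the norm of $g$ is the infimum of the admissible constants $C$.
\end{definition}

\begin{remark}\label{r3.2}
(i) Averaging \eqref{3.1} over $Q$ gives
\begin{equation}\label{3.4}
|J_Q|\le C\PP(Q)^\alpha\qquad\text{and}\qquad|d_{n(Q)}g|\le2C\PP(Q)^\alpha\ \text{ on }Q.
\end{equation}
In particular, each $g_n$ is bounded.

(ii) Under \eqref{1.1}, we have $m_n\ge\epsilon m_{n-1}$. By (i), one may then take $J_Q=0$, at the cost of a factor depending on $\epsilon$. All three spaces reduce to the classical Lipschitz space given by $|d_ng|\le Cm_{n-1}^\alpha$.
\end{remark}

\begin{definition}\label{d3.3}
Let $(Q_1,\ldots,Q_N)$ be a chain and $x\in\mathbb R^N$. Let $R_k\in\F_{n(Q_k)}$ be a subset of $Q_k$ of positive measure. The function
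$$b:=\sum_{k=1}^Nx_k\left[\frac{\chi_{R_k}}{\PP(R_k)}-\frac{\chi_{Q_k}}{\PP(Q_k)}\right]$$
is called an \emph{atomic block}.
\end{definition}

\begin{lemma}\label{l3.4}
Every atomic block satisfies
$$\|b\|_{H^p_X}^p\le3^p\,\PP(Q_1)^{1-p}|x|_X^p+\sum_k\PP(R_k)^{1-p}|x_k|^p.$$
\end{lemma}

\begin{proof}
The $k$-th term of $b$ is its martingale difference at time $n(Q_k)$. The numbers $r_k:=\PP(Q_1)/\PP(Q_k)$ increase and lie in $[1,2)$. Hence $|\{r_kx_k\}_k|_X\le3|x|_X$; for $X=M$, this follows by summation by parts. As the $Q_k$ are nested, we obtain
$$Xb\le3|x|_X\frac{\chi_{Q_1}}{\PP(Q_1)}+\sum_k|x_k|\frac{\chi_{R_k}}{\PP(R_k)}.$$
It remains to take $p$-th powers, which are subadditive, and to integrate.
\end{proof}

For each node $Q$, choose sets $R^i_Q\in\F_{n(Q)}$, $i\ge1$, contained in $Q$, with $0<\PP(R^i_Q)\le\PP(Q)/2$ and $\PP(R^i_Q)\to t_Q\PP(Q)$. If $t_Q>0$, we take all of them equal to one lightest child.

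\begin{proposition}\label{p3.5}
Let $g\in L^2_0$ satisfy $|\E(fg)|\le\|f\|_{H^p_X}$ for all $f\in L^2_0$. Then the limits
$$J_Q(g):=\lim_{i\to\infty}\langle d_{n(Q)}g\rangle_{R^i_Q}$$
exist, and $g$ satisfies the conditions defining $\ce_X$ with $J_Q=J_Q(g)$ and $C=3^{1+1/p}$.
\end{proposition}

\begin{proof}
We use three kinds of test functions. Note that $Xf=|f|$ if $f$ has only one non-zero difference.

\textbf{Step 1}. For $A\in\F_{n-1}$, let $f:=\chi_Ad_ng$. Then
$$\|f\|_2^2=\E(fg)\le\|f\|_p\le\PP(A)^{\alpha+1/2}\|f\|_2,$$
so $\E(\chi_A|d_ng|^2)\le\PP(A)^{1+2\alpha}$. Summing over finer and finer partitions of $\{m_{n-1}=0\}$, we find that $d_ng=0$ on this set. This is Day's argument \cite{day} for $L^p$.

\textbf{Step 2}. Let $Q$ be a node and $n:=n(Q)$. Let $R,R'\in\F_n$ be subsets of $Q$ of positive measure. Testing on $\chi_R/\PP(R)-\chi_{R'}/\PP(R')$ gives
$$|\langle d_ng\rangle_R-\langle d_ng\rangle_{R'}|\le\big[\PP(R)^{1-p}+\PP(R')^{1-p}\big]^{1/p}.$$
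Thus $J_Q(g)$ exists, and $|\langle d_ng\rangle_R-J_Q(g)|\le2^{1/p}\PP(R)^\alpha$. This is \eqref{3.1} on each child of $Q$. If $R\subset Q\cap\{m_n=0\}$, then partitioning $R$ into small sets shows that $\langle d_ng\rangle_R=J_Q(g)$. Hence $d_ng=J_Q(g)$ on $Q\cap\{m_n=0\}$, and \eqref{3.1} holds.

\textbf{Step 3}. Let $(Q_1,\ldots,Q_N)$ be a chain, and let $b$ be the atomic block with $R_k=R^i_{Q_k}$. Then $\E(bg)=\sum_kx_k\langle d_{n(Q_k)}g\rangle_{R_k}$. We apply Lemma \ref{l3.4} and let $i\to\infty$. Since $\lim_i\PP(R^i_{Q_k})\le t_{Q_k}\PP(Q_1)$, this yields
$$\Big|\sum_kx_kJ_{Q_k}(g)\Big|\le3\,\PP(Q_1)^\alpha\rho_X(x)\qquad\text{for all }x\in\mathbb R^N.$$
Lemma \ref{l2.5}(iii) now gives \eqref{3.2} if $X=S$, and \eqref{3.3} if $X=M$.
\end{proof}

\section{A Hardy--Littlewood Inequality for $H^p_X$}\label{s4}

In this section, we partition the nodes into branches and estimate the sum of the contributions of all branches. Grouping scales until the mass changes by a factor of $2$ is also the method of \cite[Proposition 4.7]{h10} and \cite[Proposition 9.2]{flyy}.

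A node $Q$ has \emph{level} $j$ if $2^{-j-1}<\PP(Q)\le2^{-j}$. Call two nodes equivalent if they have the same level and intersect. This relation is transitive, because a node cannot contain two disjoint nodes of its own level. Its classes are called \emph{branches}.

A branch is a finite or infinite sequence $\gamma=(Q_1,Q_2,\ldots)$ in which $Q_{k+1}$ is a child of $Q_k$. Its finite initial segments are chains. Write $n_k:=n(Q_k)$ and $\mu:=\PP(Q_1)$, and let $f$ be a finite martingale. If $Q_k$ is not the last member of $\gamma$, let $L_k:=Q_k\setminus Q_{k+1}$, and let $x_k$ be the constant value of $d_{n_k}f$ on $Q_{k+1}$. If $Q_k$ is the last member, let $Q_{k+1}:=\emptyset$, $L_k:=Q_k$ and $x_k:=0$.

\begin{definition}\label{d4.1}
For a finite martingale $f$, let
$$\|f\|_{\gamma,X}:=\sum_k\E\big(\chi_{L_k}m_{n_k}^\alpha|d_{n_k}f|\big)+\mu^{1/p}\|x\|_X,
\qquad\|f\|_{\cb_X}:=\sum_\gamma\|f\|_{\gamma,X},$$
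where $\gamma$ runs over all branches and $\|x\|_X$ is formed with $t_k=t_{Q_k}$.
\end{definition}

If $\gamma$ is infinite, we may cut it at an index $N$ such that $d_nf=0$ for $n\ge n_N$, and regard $Q_N$ as its last member. This does not change $\|f\|_{\gamma,X}$. We do so in all the proofs below, so that each branch becomes a chain $(Q_1,\ldots,Q_N)$.

\begin{theorem}\label{t4.2}
For every finite martingale $f$, we have $\|f\|_{\cb_X}\lesssim\|f\|_{H^p_X}$.
\end{theorem}

\begin{proof}
Let $F_n:=2X_nf$ and $F:=2Xf$. The sequence $\{F_n\}_n$ is adapted and non-decreasing, and $|d_nf|\le F_n$. For each branch, put
$$u_\gamma:=\sum_{k=1}^N\E\big(\chi_{L_k}F_{n_k}^p\big).$$

\textbf{Step 1}. We show that $\|f\|_{\gamma,X}\lesssim u_\gamma^{1/p}$. Summing over the children $R$ of $Q_k$ which lie in $L_k$, we have
\begin{equation}\label{4.1}
\E\big(\chi_{L_k}m_{n_k}^\alpha|d_{n_k}f|\big)=\sum_R\PP(R)^{1/p}|d_{n_k}f(R)|\le\big[\E\big(\chi_{L_k}F_{n_k}^p\big)\big]^{1/p}.
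\end{equation}
Hence the first part of $\|f\|_{\gamma,X}$ is at most $u_\gamma^{1/p}$.

On $Q_N$, the differences of $f$ at the times strictly between $n_k$ and $n_{k+1}$ vanish. Thus $x_1+\cdots+x_l=f_{n_l}-f_{n_1-1}$ on $Q_N$ for $l<N$. In both cases $X=S$ and $X=M$, it follows that $|x|_X\le F_{n_N}$ on $L_N=Q_N$. Since $\PP(Q_N)>\mu/2$, we get $\mu|x|_X^p\le2u_\gamma$.

Now let $k<N$. As $d_{n_k}f$ has mean zero on $Q_k$,
$$\frac\mu2|x_k|\le\PP(Q_{k+1})|x_k|\le\E\big(\chi_{L_k}|d_{n_k}f|\big).$$
Moreover, $m_{n_k}\ge t_k\mu/2$ on $Q_k$. Combining these facts with \eqref{4.1}, we obtain
$$\frac\mu2\,t_k^{1-p}|x_k|^p\le\E\big(\chi_{L_k}F_{n_k}^p\big).$$
Altogether, $\mu\rho_X(x)^p\le4u_\gamma$, and Lemma \ref{l2.5}(i) completes Step 1.

\textbf{Step 2}. We show that $\sum_\gamma u_\gamma^{1/p}\lesssim\|F\|_p$. For $s>0$, let
$$G(s):=\{F^p>s\},\qquad G_\gamma(s):=\bigcup_k\big(L_k\cap\{F_{n_k}^p>s\}\big)\subset G(s).$$
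Then $u_\gamma=\int_0^\infty\PP(G_\gamma(s))\,ds$. By Minkowski's inequality in $\ell^{1/p}$, it is enough to prove that, for each $s$,
\begin{equation}\label{4.2}
\sum_\gamma\PP(G_\gamma(s))^{1/p}=\E\sum_\gamma\chi_{G_\gamma(s)}\PP(G_\gamma(s))^\alpha\lesssim\PP(G(s))^{1+\alpha}.
\end{equation}

Fix $\omega\in G(s)$ and consider the branches $\gamma$ with $\omega\in G_\gamma(s)$, if there are any. Their first members contain $\omega$, so their levels are distinct. Let $\gamma_0=(Q_1,Q_2,\ldots)$ be the one of smallest level, and choose $k$ with $\omega\in L_k$ and $F_{n_k}^p(\omega)>s$. The branch $\gamma_0$ contributes at most $\PP(G(s))^\alpha$ to the sum in the middle of \eqref{4.2}.

Let $Q$ be the first member of any of the other branches. It contains $\omega$ and has smaller measure than $Q_k$, so it lies in a child of $Q_k$. The function $F_{n_k}$ is constant on that child, and hence $Q\subset G(s)$. These sets $Q$ therefore have distinct levels and measure at most $\PP(G(s))$. Their branches contribute at most
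$$\sum_{j:\ 2^{-j}<2\PP(G(s))}2^{-j\alpha}\lesssim\PP(G(s))^\alpha.$$
Integrating over $\omega\in G(s)$ proves \eqref{4.2}, and hence the theorem.
\end{proof}

\section{Duality between $H^p_X$ and $\ce_X$}\label{s5}

In this section, we prove the main theorem. We begin by estimating the pairing one branch at a time.

\begin{lemma}\label{l5.1}
Let $g\in\ce_X$, and let $f$ be a martingale with $d_nf=0$ for $n>T$. Then
$$|\E(f_Tg_T)|\le6\|g\|_{\ce_X}\|f\|_{\cb_X}.$$
\end{lemma}

\begin{proof}
By homogeneity, we may assume that the conditions of Definition \ref{d3.1} hold with $C=1$. By \eqref{3.1} and \eqref{3.4},
$$\E(f_Tg_T)=\sum_{n\le T}\E(d_nf\,d_ng)=\sum_Q\E\big(\chi_Q\,d_{n(Q)}f\,d_{n(Q)}g\big),$$
and the sum over the nodes converges absolutely. Fix a branch $\gamma$ and write $J_k:=J_{Q_k}$. Since $d_{n_k}f$ has mean zero on $Q_k$, we may subtract $J_k$ from $d_{n_k}g$. This gives
\begin{align*}
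\E\big(\chi_{Q_k}d_{n_k}f\,d_{n_k}g\big)
&=\E\big(\chi_{L_k}d_{n_k}f\,(d_{n_k}g-J_k)\big)+x_k\E\big(\chi_{Q_{k+1}}d_{n_k}g\big)-x_k\PP(Q_{k+1})J_k\\
&=:{\rm I}_k+{\rm II}_k-{\rm III}_k.
\end{align*}
By \eqref{3.1}, $|{\rm I}_k|\le\E(\chi_{L_k}m_{n_k}^\alpha|d_{n_k}f|)$.

The function $d_{n_k}g$ also has mean zero on $Q_k$. Thus, by \eqref{3.4} and $|x_k|\le2|x|_X$,
$$\sum_k|{\rm II}_k|=\sum_k|x_k|\,\big|\E\big(\chi_{L_k}d_{n_k}g\big)\big|\le4|x|_X\mu^\alpha\sum_k\PP(L_k)=4\mu^{1/p}|x|_X.$$

Finally, let $x'_k:=x_k\PP(Q_{k+1})/\mu$. The multipliers decrease and lie in $[0,1]$, so $\|x'\|_X\le\|x\|_X$; for $X=M$, we again sum by parts. Condition \eqref{3.2} or \eqref{3.3}, applied to the subchains of $\gamma$, gives $[J]_X\le\mu^\alpha$. By Lemma \ref{l2.5}(ii),
$$\Big|\sum_k{\rm III}_k\Big|=\mu\Big|\sum_kx'_kJ_k\Big|\le2\mu^{1/p}\|x\|_X.$$
Hence $\gamma$ contributes at most $6\|f\|_{\gamma,X}$, and the lemma follows.
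\end{proof}

\begin{theorem}\label{t5.2}
Let $\{\F_n\}_{n\ge0}$ be any filtration, $p\in(0,1)$ and $\alpha=1/p-1$. Then
$$(H^p_S)^*=(\HH^p_S)^*=\ce_S\qquad\text{and}\qquad(H^p_M)^*=\ce_M.$$
More precisely, for each $g\in\ce_X$, the functional $\ell_g(f):=\E(fg)$ on $L^2_0$ extends continuously to $H^p_X$. Every continuous functional on $H^p_X$ equals $\ell_g$ for exactly one $g\in\ce_X$, and $\|\ell_g\|\sim\|g\|_{\ce_X}$, with constants depending only on $p$.
\end{theorem}

\begin{proof}
Let $g\in\ce_X$. By Lemma \ref{l5.1} and Theorem \ref{t4.2}, every martingale $f$ satisfies
\begin{equation}\label{5.1}
|\E(f_Tg_T)|\lesssim\|g\|_{\ce_X}\|f^{(T)}\|_{H^p_X}\le\|g\|_{\ce_X}\|f\|_{H^p_X}\qquad\text{for all }T.
\end{equation}
For $f\in L^2_0$, we let $T\to\infty$ and obtain $\|\ell_g\|\lesssim\|g\|_{\ce_X}$.

Conversely, let $\ell\in(H^p_X)^*$. By Remark \ref{r2.2}, $\ell$ is bounded on $L^2_0$, so it is represented there by a unique $g\in L^2_0$. Proposition \ref{p3.5} shows that $\|g\|_{\ce_X}\le3^{1+1/p}\|\ell\|$. The equality $(H^p_S)^*=(\HH^p_S)^*$ was noted in Remark \ref{r2.2}.
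\end{proof}

The Banach envelope of a quasi-Banach space is obtained by completing it in the seminorm $f\mapsto\sup_{\|\ell\|\le1}|\ell(f)|$, modulo the null space of this seminorm.

\begin{corollary}\label{c5.3}
On finite martingales, the seminorm defining the Banach envelope of $H^p_X$ is equivalent to $\|\cdot\|_{\cb_X}$.
\end{corollary}

\begin{proof}
One inequality follows from Lemma \ref{l5.1} and Theorem \ref{t5.2}. For the other, the Hahn--Banach theorem gives a functional on the finite martingales which is dominated by $\|\cdot\|_{\cb_X}$ and takes the value $\|f\|_{\cb_X}$ at a given $f$. By Theorem \ref{t4.2}, its norm on $H^p_X$ is bounded by a constant.
\end{proof}

A martingale in $\HH^p_M$ need not converge, and such martingales may carry further functionals. We now describe them. Let $\mathcal Z$ be the set of atoms of $\F$. For $Z\in\mathcal Z$ and $f\in\HH^p_M$, the values of the $f_n$ on $Z$ form a bounded sequence $f(Z)$. Fix a Banach limit ${\rm LIM}$.

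\begin{theorem}\label{t5.4}
The continuous linear functionals on $\HH^p_M$ are exactly those of the form
\begin{equation}\label{5.2}
\ell(f)=\mathop{\rm LIM}_T\E(f_Tg_T)+\sum_{Z\in\mathcal Z}\PP(Z)^{1/p}\Lambda_Z(f(Z)),
\end{equation}
where $g\in\ce_M$ and $\{\Lambda_Z\}_Z$ is a bounded family in $(\ell^\infty)^*$ whose members vanish on convergent sequences. In particular, $(\HH^p_M)^*=\ce_M$ if $\F$ has no atoms.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{5.2} is continuous by \eqref{5.1} and the inequality
$$\sum_Z\PP(Z)^{1/p}\|f(Z)\|_{\ell^\infty}\le\|Mf\|_p.$$

Conversely, let $\ell$ be continuous. Subtract the first term of \eqref{5.2}, with $g$ given by Theorem \ref{t5.2}. By Remark \ref{r2.2}, we may then assume that $\ell$ vanishes on finite martingales; we may also assume that $\|\ell\|\le1$. Let $o(f):=\limsup_nf_n-\liminf_nf_n$. Since $\ell(f)=\ell(f-f^{(n)})$, dominated convergence gives $|\ell(f)|\le\|o(f)\|_p$.

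For $A\in\F_n$, put $\nu_f(A):=\ell(\chi_A(f-f^{(n)}))$. This does not depend on $n$. It is additive on the algebra $\bigcup_n\F_n$, and
\begin{equation}\label{5.3}
|\nu_f(A)|\le\big[\E\big(\chi_A\,o(f)^p\big)\big]^{1/p}.
\end{equation}
Thus $\nu_f$ is dominated by a multiple of the finite measure $o(f)^p\,d\PP$. It extends uniquely to a signed measure on $\F$, which still satisfies \eqref{5.3} and depends linearly on $f$. Since $1/p>1$, partitioning into small sets shows that $\nu_f$ vanishes on the non-atomic part of $\F$. Hence
$$\ell(f)=\nu_f(\Omega)=\sum_Z\nu_f(Z),\qquad|\nu_f(Z)|\le\PP(Z)^{1/p}\,o(f(Z)).$$
As $o$ is a continuous seminorm on $\ell^\infty$ which vanishes on convergent sequences, the Hahn--Banach theorem provides the functionals $\Lambda_Z$.
\end{proof}

\section{Relations among $\ce_S$, $\ce_M$ and $\cl$}\label{s6}

In this section, we decide when the chain conditions \eqref{3.2} and \eqref{3.3} can be omitted. The answer is a bound on the length of chains, which plays a role similar to that of the weakly doubling condition in \cite[Definition 6.1]{flyy}.

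\begin{theorem}\label{t6.1}
The following statements are equivalent:

{\rm(i)} the lengths of all chains are bounded;

{\rm(ii)} $\ce_S=\cl$;

{\rm(iii)} $\ce_M=\cl$;

{\rm(iv)} $\ce_M\subset\ce_S$;

{\rm(v)} $\ce_S\subset\ce_M$.
\end{theorem}

\begin{proof}
By \eqref{3.4}, (i) implies (ii) and (iii). Clearly, (ii) implies (iv), and (iii) implies (v). By Theorem \ref{t5.2}, $\ce_S$ and $\ce_M$ are Banach spaces continuously embedded in $L^2$. Any inclusion between them is thus bounded, by the closed graph theorem. We assume that (i) fails and show that neither inclusion can be bounded.

By inserting all intermediate nodes into a long chain, we find, for every $N$, a chain $(Q_1,\ldots,Q_{N+1})$ in which each member is a child of the preceding one. Let $\mu:=\PP(Q_1)$ and $t_k:=t_{Q_k}$. For $a\in\mathbb R^N$, define
$$g_a:=\sum_{k=1}^Na_k\left[\chi_{Q_k\setminus Q_{k+1}}-\frac{\PP(Q_k\setminus Q_{k+1})}{\PP(Q_{k+1})}\chi_{Q_{k+1}}\right].$$
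We claim that
\begin{equation}\label{6.1}
\|g_a\|_{\ce_X}\sim\mu^{-\alpha}[a]_X.
\end{equation}

For the upper bound, take $J_{Q_k}:=a_k$ for $k\le N$, and $J_Q:=0$ for all other nodes. Then $d_{n(Q_k)}g_a-a_k$ vanishes on $Q_k\setminus Q_{k+1}$. On $Q_{k+1}$, its absolute value is at most $2|a_k|\le4[a]_X$, while $m_{n(Q_k)}>\mu/2$. This gives \eqref{3.1}. In any chain $\Gamma'$, the members belonging to $\{Q_1,\ldots,Q_N\}$ occupy consecutive positions. If there is at least one of them, the first member of $\Gamma'$ has measure greater than $\mu/2$. This gives \eqref{3.2} or \eqref{3.3}.

For the lower bound, observe that $Q_{k+1}$ is an atom of $\F_{n(Q_k)}$ with $\PP(Q_{k+1})>\PP(Q_k)/2$. It is therefore disjoint from the sets $R^i_{Q_k}$, and $J_{Q_k}(g_a)=a_k$. Proposition \ref{p3.5} and Theorem \ref{t5.2} now complete the proof of \eqref{6.1}.

First let $a_k:=1$ for all $k$. Then $[a]_M\le1$, whereas Lemma \ref{l2.4} gives $[a]_S^2\ge N/(1+2N^{1-2\beta})$, which tends to infinity. So (iv) fails.

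Next let $A:=\{k\le N:\ t_k\le4/N\}$. By Lemma \ref{l2.4}, $A$ has at least $N/2$ elements. Put $a_k:=\pm(N^{-1/2}+t_k^\beta)$ on $A$, with signs alternating along $A$, and $a_k:=0$ elsewhere. Then $[a]_S\le\sqrt2$. On the other hand,
$$[a]_M\ge\frac{\frac12N^{1/2}+\sum_{k\in A}t_k^\beta}{1+\sum_{k\in A}t_k^{1-p}}\ge\min\left\{\frac12N^{1/2},\Big(\frac N4\Big)^{1-p-\beta}\right\},$$
which also tends to infinity. So (v) fails, and the proof is complete.
\end{proof}

Both exponents can be seen in a very simple example.

\begin{example}\label{e6.2}
Let $\Omega:=\{1,2,\ldots\}$ and $\PP(\{k\}):=1/[k(k+1)]$, and let $\F_n$ be generated by $\{1\},\ldots,\{n\}$. The nodes are the sets $Q_k:=\{k,k+1,\ldots\}$, with $\PP(Q_k)=1/k$ and $t_{Q_k}=1/(k+1)$. A chain starting at $Q_k$ may contain any of the $Q_l$ with $k<l<2k$. Let $g$ have the differences $d_kg:=J_k(\chi_{\{k\}}-k^{-1}\chi_{Q_{k+1}})$, so that $J_{Q_k}(g)=J_k$.

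If $J_k=k^{-\alpha}$, then $g$ belongs to $\ce_M$ but not to $\ce_S$. If $J_k=(-1)^kk^{-\alpha-s}$ with $s\ge0$, then $g\in\cl$, and
$$g\in\ce_S\iff s\ge\frac{1-p}{2-p},\qquad\qquad g\in\ce_M\iff s\ge1-p.$$
Membership follows directly from Definition \ref{d3.1}. Non-membership follows from Theorem \ref{t5.2} and Proposition \ref{p3.5}, applied to the chain $(Q_k,\ldots,Q_{2k-1})$.
\end{example}

\section{Relation between $H^p_S$ and $H^p_M$}\label{s7}

In this section, we characterize the filtrations on which the Burkholder--Davis--Gundy inequalities hold below $p=1$. Here the relevant coefficient counts the steps at which \eqref{1.1} fails.

For $\epsilon\in(0,1)$ and $n\ge1$, let $I_n(\epsilon)\in\F_{n-1}$ be the essential union of the sets $\{0<\E_{n-1}\chi_R<\epsilon\}$, where $R\in\F_n$. It is a union of countably many of these sets. Making them disjoint and pasting the corresponding sets $R$, we obtain $R_n\in\F_n$ with
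\begin{equation}\label{7.1}
R_n\subset I_n(\epsilon)\qquad\text{and}\qquad0<\pi_n:=\E_{n-1}\chi_{R_n}<\epsilon\ \text{ on }I_n(\epsilon).
\end{equation}
Condition \eqref{1.1} says exactly that all the sets $I_n(\epsilon)$ are empty.

\begin{definition}\label{d7.1}
Let $Z_n(\epsilon):=\sum_{k>n}\chi_{I_k(\epsilon)}$. The filtration is \emph{weakly regular} if, for some $\epsilon\in(0,1)$,
\begin{equation}\label{7.2}
C_0:=\sup_{n\ge0}\|\E_nZ_n(\epsilon)\|_\infty<\infty.
\end{equation}
\end{definition}

\begin{theorem}\label{t7.2}
Let $p\in(0,1)$. The following statements are equivalent, where $C$ denotes a constant independent of the martingales involved:

{\rm(i)} the filtration is weakly regular;

{\rm(ii)} $\|Mf\|_p\le C\|Sf\|_p$ for all martingales $f$;

{\rm(iii)} $\|Sf\|_p\le C\|Mf\|_p$ for all martingales $f$;

{\rm(iv)} $\|Mh\|_p\le C\|Mf\|_p$ whenever $d_nh=\sigma_nd_nf$ with $\F_{n-1}$-measurable signs $\sigma_n$.

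In particular, the validity of each of these inequalities does not depend on $p\in(0,1)$.
\end{theorem}

\begin{proof}
Statements (ii) and (iii) together imply (iv). We prove that (i) implies both of them, and then that (ii), (iii) and (iv) all fail when (i) fails. We write $I_n$ and $Z_n$ for $I_n(\epsilon)$ and $Z_n(\epsilon)$.

\textbf{Step 1}. Assume \eqref{7.2}; in Steps 1 and 2, constants may depend on $p$, $\epsilon$ and $C_0$. Let
$$D:=\sup_n|d_nf|\qquad\text{and}\qquad V:=\sum_n\chi_{I_n}|d_nf|.$$
We show that $\|V\|_p\lesssim\|D\|_p$. For $j\in\mathbb Z$, let $\tau_j:=\inf\{n:\ |d_nf|>2^j\}$. If $2^j<|d_nf|\le2^{j+1}$, then $n\ge\tau_j$. Therefore
$$V\le\sum_j2^{j+1}\chi_{\{\tau_j<\infty\}}(1+Z_{\tau_j}).$$
By \eqref{7.2} and the conditional Jensen inequality,
$$\E V^p\le(1+C_0)^p\sum_j2^{(j+1)p}\,\PP(D>2^j)\lesssim\E D^p.$$

\textbf{Step 2}. Let $u$ be the martingale with $d_nu:=(1-\chi_{I_n})d_nf$. We treat it by the stopping argument of Burkholder and Gundy \cite{bg,b73}. Let $\{X,Y\}=\{S,M\}$ and $\lambda>0$, and put
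$$G_n:=\big\{\E_{n-1}\chi_{\{|d_nu|>\lambda\}}>0\big\}\in\F_{n-1}.$$
This set is disjoint from $I_n$, so $\E_{n-1}\chi_{\{D>\lambda\}}\ge\epsilon$ on it. Doob's weak type inequality gives $\PP(\bigcup_nG_n)\le\epsilon^{-1}\PP(D>\lambda)$.

Let $\tau$ be the first $n\ge0$ at which $X_nu>\lambda$ or $G_{n+1}$ occurs. Since $|d_nu|\le\lambda$ outside $G_n$, the stopped martingale $u^\tau$ satisfies $Xu^\tau\le\min\{Xu,2\lambda\}$. Also, $\|Yu^\tau\|_2\le2\|Xu^\tau\|_2$. Thus
$$\PP(Yu>\lambda)\le\PP(Xu>\lambda)+\epsilon^{-1}\PP(D>\lambda)+4\lambda^{-2}\,\E\min\{Xu,2\lambda\}^2.$$
Integration against $p\lambda^{p-1}\,d\lambda$ yields $\|Yu\|_p\lesssim\|Xu\|_p+\|D\|_p$. Since $Yf\le Yu+V$, $Xu\le Xf+V$ and $D\le2Xf$, Step 1 gives $\|Yf\|_p\lesssim\|Xf\|_p$. This proves (ii) and (iii).

\textbf{Step 3}. Assume that (i) fails. Fix an integer $N\ge1$ and choose $\epsilon$ with $N\epsilon^{1-p}\le1$. We claim that there exist $n$ and $A\in\F_n$, with $\PP(A)>0$, such that
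\begin{equation}\label{7.3}
\PP(A\cap\{Z_n\ge N\})\ge\PP(A)/2.
\end{equation}
Otherwise, $\E_n\chi_{\{Z_n\ge N\}}\le1/2$ for every $n$, and the same bound then holds at stopping times. Apply it successively at the times when the count $\sum_{n<l\le k}\chi_{I_l}$ reaches $N,2N,\ldots$. We obtain $\E_n\chi_{\{Z_n\ge jN\}}\le2^{-j}$ for all $j$. Hence $\E_nZ_n\le2N$ for all $n$, a contradiction.

For $k>n$, let $\kappa_k:=\sum_{n<l\le k}\chi_{I_l}$ and $A_k:=A\cap I_k\cap\{\kappa_k\le N\}$. Both are $\F_{k-1}$-measurable. With $R_k$ and $\pi_k$ as in \eqref{7.1}, define martingales $h$ and $f$ by
$$d_kh:=\chi_{A_k}\Big(1-\frac{\chi_{R_k}}{\pi_k}\Big),\qquad d_kf:=(-1)^{\kappa_k}d_kh\qquad\text{for }k>n,$$
all earlier differences being zero. The function $W:=\sum_k\chi_{A_k\cap R_k}/\pi_k$ satisfies
$$\E W^p\le\sum_k\E\big(\chi_{A_k}\pi_k^{1-p}\big)\le N\epsilon^{1-p}\,\PP(A)\le\PP(A).$$

Put $U:=\sum_k\chi_{A_k}=\chi_A\min\{Z_n,N\}$. Up to an error of at most $W$, the function $Mh$ equals $U$, while $Sh=Sf$ equals $U^{1/2}$. The signs $(-1)^{\kappa_k}$ alternate along the indices $k$ for which $A_k$ occurs, so $Mf\le\chi_A+W$. By \eqref{7.3}, we conclude that
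$$\E(Mh)^p\ge\Big(\frac{N^p}2-1\Big)\PP(A),\qquad\E(Sh)^p\le\big(N^{p/2}+1\big)\PP(A),$$
$$\E(Sf)^p\ge\Big(\frac{N^{p/2}}2-1\Big)\PP(A),\qquad\E(Mf)^p\le2\PP(A).$$
As $N$ is arbitrary, $h$ disproves (ii), $f$ disproves (iii), and the pair $(f,h)$ disproves (iv).
\end{proof}

By Remark \ref{r2.2} and monotone convergence, it makes no difference whether (ii) and (iii) are required for all martingales or only on $L^2_0$. Thus $H^p_S$ and $H^p_M$ have equivalent quasi-norms exactly when the filtration is weakly regular. By Theorems \ref{t5.2} and \ref{t6.1}, regularity implies weak regularity, which in turn implies that chains have bounded length. Neither implication can be reversed.

\begin{example}\label{e7.3}
(i) Equip $[0,1)$ with the dyadic filtration. Let each interval $[2^{-k},2^{-k+1})$, $k\ge1$, give the fraction $1/(k+1)$ of its mass to its left half, and let every other dyadic interval divide its mass equally. This filtration is not regular. However, $Z_0(1/2)\le1$, so $H^p_S=H^p_M$ for all $p\in(0,1)$.

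(ii) Let $\F_0$ be trivial, and let each atom of $\F_{n-1}$ split into $n+1$ atoms of equal measure. For each $\epsilon$, we have $I_n(\epsilon)=\Omega$ for all large $n$, so both (ii) and (iii) of Theorem \ref{t7.2} fail. Nevertheless, every chain has length one. The spaces $H^p_S$ and $H^p_M$ therefore have the same dual, which consists of all $g\in L^2_0$ with $\sup_n[(n+1)!]^\alpha\|d_ng\|_\infty<\infty$.
\end{example}

\begin{remark}\label{r7.4}
Our arguments rely on discrete, linearly ordered time. We have not determined the corresponding duals for continuous-time, multi-parameter or noncommutative martingales.
\end{remark}

\end{document}
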